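\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ddp}{\,\frac{dp}{2\pi}}
\newcommand{\law}{\stackrel{\mathcal L}{\Longrightarrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A CLT for the $L^2$ norm of increments of local times of arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process, other than a deterministic drift, that has local times $L^x_t$. We prove that for some $0<\sigma<\infty$
\[
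\frac{\int (L^{x+1}_t-L^x_t)^2\,dx-E\int (L^{x+1}_t-L^x_t)^2\,dx}{\big(\int (L^x_t)^2\,dx\big)^{1/2}}\law\sigma\eta
\]
as $t\to\infty$, where $\eta$ is standard normal. No symmetry, recurrence, smoothness or regular variation is assumed. With deterministic norming, a limit law can exist only if the Green function at the origin is regularly varying, and a normal limit law exists exactly when it is slowly varying. For symmetric $X$, a non-normal limit law exists if and only if the L\'evy exponent is regularly varying at zero with index $1<\beta\le2$.
\end{abstract}

\section{Introduction}

Mixed normal laws have been associated with spatial increments of local times since Dobrushin's work \cite{D} on the numbers of visits of a simple random walk to two sites. The sum of the squares of these increments is the energy of the critical attractive polymer, and its continuous counterpart is our subject. For a process with local times $L^x_t$ set
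\[
H_t=\int (L^{x+1}_t-L^x_t)^2\,dx,\qquad \alpha_t=\int (L^x_t)^2\,dx .
\]
Throughout, $\eta$ is a standard normal variable independent of everything else. For Brownian motion, Chen, Li, Marcus and Rosen \cite{CLMR} showed that
\[
t^{-3/4}(H_t-4t)\law(64\alpha_1/3)^{1/2}\eta .
\]
Martingale proofs were given by Hu and Nualart \cite{HN} and by Rosen \cite{R}. Higher powers and other functions of the Brownian increments are treated in \cite{Ca,CLP}.

Now let $X$ be a real L\'evy process, with $X_0=0$ and $Ee^{ipX_t}=e^{-t\psi(p)}$. By Hawkes' theorem \cite[Theorem V.1]{B}, it has local times, in the sense of occupation densities, if and only if
\begin{equation}\label{kappa}
\kappa(\lambda):=\frac1\pi\int\re\frac1{\lambda+\psi(p)}\,dp<\infty,\qquad\lambda>0 .
\end{equation}
In that case $a(t):=E\alpha_t$ is finite. Put $V_t=\alpha_t/a(t)$ and
\[
c_{\psi,0}=\frac2\pi\int_0^\infty\sin^2\frac p2\,\re\frac1{\psi(p)}\,dp,\qquad
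c_{\psi,1}=\frac{16}\pi\int_0^\infty\sin^4\frac p2\,\Big(\re\frac1{\psi(p)}\Big)^2dp .
\]
The closest earlier result is that of Marcus and Rosen, \cite[Theorem 1.1]{MR}, published in \cite{MR2}. They prove, by the method of moments, that
\begin{equation}\label{MRthm}
\frac{H_t-EH_t}{t\sqrt{\psi^{-1}(1/t)}}\law(8c_{\psi,1}\,\alpha_1^Y)^{1/2}\eta ,
\end{equation}
where $\alpha_1^Y$ is $\alpha_1$ for the process $Y$ with exponent $|p|^\beta$. In addition to \eqref{kappa}, they assume that $X$ is symmetric, that $\psi$ is regularly varying at zero with index $1<\beta\le2$, and that $\psi'$ and $\psi''$ satisfy five growth and integrability conditions.

We show that the central limit theorem, normed by $\sqrt{\alpha_t}$, needs none of these assumptions.

\begin{theorem}\label{T1}
Let $X$ be a real L\'evy process that has local times and is not a deterministic drift. There is a constant $0<\sigma<\infty$ such that, as $t\to\infty$,
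\begin{equation}\label{main}
\frac{H_t-4c_{\psi,0}t}{\sqrt{\alpha_t}}\law\sigma\eta .
\end{equation}
Along any sequence $t\to\infty$ on which $V_t\law V$, the left-hand side of \eqref{main} and $V_t$ converge jointly to the independent pair $(\sigma\eta,V)$. Moreover
\begin{equation}\label{meanvar}
EH_t=4c_{\psi,0}t+o\big(\sqrt{a(t)}\big),\qquad \Var H_t\sim\sigma^2a(t),
\end{equation}
and the centering in \eqref{main} can be replaced by $EH_t$. If $X$ is recurrent, then $\sigma^2=8c_{\psi,1}$.
\end{theorem}

(Neither hypothesis can be dropped: without local times $H_t$ is undefined, and for a drift it is not random. For transient $X$ the constant is given by \eqref{sigma} and \eqref{sigtr}.)

Our second theorem concerns deterministic norming. We say that $H$ \emph{has a limit law} if $(H_t-d_t)/b_t$ converges in law to a nonconstant variable, for some numbers $d_t$ and $b_t>0$.

\begin{theorem}\label{T2}
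Let $X$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] $H$ has a limit law if and only if $V_t\law V$ for some $V$. Then $(H_t-EH_t)/\sqrt{a(t)}\law\sigma\sqrt V\eta$.
\item[(ii)] $H$ has a normal limit law if and only if $\kappa$ is slowly varying at zero. Then $(H_t-EH_t)/\sqrt{t\kappa(1/t)}\law\sigma\eta$.
\item[(iii)] If $X_t/b(t)\law Y_1$, where $b(t)>0$ and $Y$ is strictly stable of index $1<\beta\le2$, then
\[
\frac{H_t-EH_t}{t/\sqrt{b(t)}}\law(8c_{\psi,1}\,\alpha_1^Y)^{1/2}\eta ,
\]
and this limit is not normal.
\item[(iv)] If $H$ has a limit law, then $\kappa$ is regularly varying at zero.
\item[(v)] If $X$ is symmetric, the converse of (iv) holds, and $H$ has a non-normal limit law if and only if $\psi$ is regularly varying at zero with index $1<\beta\le2$.
\end{enumerate}
\end{theorem}

Part (iii) contains \eqref{MRthm}. Parts (ii) and (v) classify the limit laws of symmetric processes completely, in the manner of the Darling--Kac theorem \cite{DK} for occupation times. We do not decide whether a non-normal limit law forces stable attraction when $X$ is not symmetric.

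Part (ii) applies to every transient process. It also covers the symmetric exponents of index $0\le\beta\le1$; see Remark \ref{rem}. For example, when $\psi(p)=|p|+p^2$,
\[
\frac{H_t-EH_t}{\sqrt{t\log t}}\law(16c_{\psi,1}/\pi)^{1/2}\eta .
\]
For the semistable exponent $\sum_{j\in\mathbb Z}2^{-j\beta}(1-\cos2^jp)$, $1<\beta<2$, no deterministic norming gives a limit law, yet \eqref{main} holds.

Our starting point is a Tanaka formula for double integrals along the path, as in Rosen's Brownian proof \cite{R}. We estimate it with a resolvent decomposition of the kind used by Kipnis and Varadhan \cite{KV}. Transition densities, which need not exist here, play no role.

Section \ref{S2} reduces Theorem \ref{T1} to four lemmas, which are proved in Sections \ref{S3}--\ref{S5}. Theorem \ref{T2} is proved in Section \ref{S6}. The consequences of Kac's formula that we use are derived in the appendix.

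\section{Proof of Theorem \ref{T1}}\label{S2}

There are three steps.
\begin{enumerate}
\item Up to a negligible term, $H_t-4c_{\psi,0}t$ is a martingale built from a function $g_*\in L^2(\R)$. It depends continuously on this function, uniformly in $t$, so we can work with smooth functions.
\item The bracket of the martingale is asymptotic to a multiple of $\alpha_t$.
\item The fluctuations of $\alpha_t$ come from frequencies at which $|\psi|=O(1/t)$, and the martingale is asymptotically orthogonal to these.
\end{enumerate}

We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, $(\cdot,\cdot)$ for the inner product of $L^2(\R)$, and $\|\cdot\|_{(n)}$ for the norm of $L^n(P)$. Constants never depend on $t$, and $C_n$ depends only on $n$. Let $\hat f(p)=\int e^{-ipx}f(x)\,dx$, let $P_tf(x)=Ef(x+X_t)$, and let $(\cF_t)$ be the filtration of $X$. With $\ell_t(p)=\int_0^te^{ipX_s}\,ds$, Plancherel's theorem gives
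\begin{equation}\label{planch}
\alpha_t=\int|\ell_t|^2\ddp,\qquad H_t=\int w_*|\ell_t|^2\ddp,\qquad w_*(p):=4\sin^2(p/2).
\end{equation}

Let $\nu$ be the L\'evy measure of $X$ and $\varsigma^2$ its Gaussian variance. Put $\cK=L^2(\nu+\varsigma^2\delta_0)$, and denote the norms of $\cK$ and $\cK\otimes\cK$ by $|\cdot|$. Define $Df(x)\in\cK$ by
\[
Df(x)(y)=f(x+y)-f(x)\quad(y\ne0),\qquad Df(x)(0)=f'(x).
\]
For a predictable $\cK$-valued process $\theta$, let $\int\theta_s\cdot dW_s$ be the integral of $\theta_s(0)$ against the Gaussian part of $X$, plus the integral of $\theta_s(y)$ against the compensated jump measure. Its predictable bracket is $\int|\theta_s|^2ds$. If $\cA$ is the generator of $X$, It\^o's formula reads
\[
df(X_s)=\cA f(X_s)\,ds+Df(X_{s-})\cdot dW_s .
\]

Let $\cG$ be the set of real $g\in L^2(\R)$ such that $\hat g$ has compact support in $\R\setminus\{0\}$. These functions have bounded derivatives of all orders. Let $\cS$ be the set of Schwartz functions in $\cG$. It is dense in the real space $L^2(\R)$. For $g\in\cG$ define
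\begin{gather*}
G^g_s=\int_0^sDg(X_s-X_r)\,dr,\qquad M^g_t=\int_0^tG^g_{s-}\cdot dW_s,\\
B^g_t=\int_0^tg(X_t-X_r)\,dr .
\end{gather*}
The next three lemmas correspond to the three steps.

\begin{lemma}\label{L1}
The variables $M^g_t$ and $B^g_t$ extend linearly to all real $g\in L^2(\R)$, with
\begin{equation}\label{univ}
\|M^g_t\|_{(n)}+\|B^g_t\|_{(n)}\le C_n\|g\|_2\sqrt{a(t)},\qquad t>0,\ n\ge2 ,
\end{equation}
and $\|B^g_t\|_{(n)}=o(\sqrt{a(t)})$ as $t\to\infty$. Let $w\ge0$ be bounded, measurable and even, with $w(p)=O(p^2)$ at zero. Then $\hat g=w/\psi$ defines a real $g\in L^2(\R)$, the function $w\re(1/\psi)$ is integrable, and
\begin{equation}\label{rep}
\int w|\ell_t|^2\ddp=2t\int w\re\frac1\psi\ddp+2M^g_t-2B^g_t .
\end{equation}
\end{lemma}

We define $g_*$ by $\hat g_*=w_*/\psi$.

\begin{lemma}\label{L2}
There is a continuous seminorm $\sigma(\cdot)$ on $L^2(\R)$, with $\sigma(g_*)>0$, such that
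\[
E\big|\langle M^g\rangle_t-\sigma^2(g)\alpha_t\big|=o(a(t)),\qquad g\in\cS .
\]
If $X$ is recurrent, then
\begin{equation}\label{sigrec}
\sigma^2(g)=2\int|\hat g|^2\Big(\frac{\re\psi}{|\psi|}\Big)^2\ddp .
\end{equation}
\end{lemma}

\begin{lemma}\label{L3}
For $g\in\cS$ and $\theta,z\in\R$,
\begin{equation}\label{cf}
\lim_{t\to\infty}E\Big[e^{izV_t}\Big(e^{i\theta M^g_t/\sqrt{a(t)}}-e^{-\theta^2\sigma^2(g)V_t/2}\Big)\Big]=0 .
\end{equation}
\end{lemma}

The last lemma says that $\alpha_t$ is of the size of its mean.

\begin{lemma}\label{L4}
For every $\theta>0$, $\sup_tE\exp(\theta\sqrt{V_t})<\infty$. The family $\{1/V_t\}$ is tight.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{univ} and the continuity of $\sigma(\cdot)$, \eqref{cf} holds for all real $g\in L^2(\R)$. Set
\begin{equation}\label{sigma}
\sigma=2\sigma(g_*),\qquad Z_t=\frac{H_t-4c_{\psi,0}t}{\sqrt{a(t)}} .
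\end{equation}
By \eqref{planch} and \eqref{rep}, $Z_t=2(M^{g_*}_t-B^{g_*}_t)/\sqrt{a(t)}$. Every sequence $t\to\infty$ has a subsequence along which $V_t$ converges in law. If $V$ is the limit, then Lemma \ref{L1} and \eqref{cf} give
\begin{equation}\label{joint}
(Z_t,V_t)\law(\sigma\sqrt V\eta,\,V).
\end{equation}
By Lemma \ref{L4}, $V>0$ almost surely and $EV=1$. This proves \eqref{main} and the joint convergence. Since $Z_t$ is bounded in $L^4(P)$, we also get $EZ_t\to0$ and $EZ_t^2\to\sigma^2$. This is \eqref{meanvar}, and with the tightness of $1/V_t$ it permits the change of centering. For recurrent $X$, \eqref{sigrec} gives $\sigma^2=8\int w_*^2(\re(1/\psi))^2\ddp=8c_{\psi,1}$.
\end{proof}

\section{Estimates for the exponent and for $\alpha_t$}\label{S3}

We begin with some elementary properties of $\psi$. As for any L\'evy exponent, $\psi(-p)=\overline{\psi(p)}$ and $\sqrt{|\psi|}$ is subadditive. Since $X$ is not a drift, the L\'evy--Khintchine formula gives
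\begin{equation}\label{low}
\re\psi(p)\ge cp^2\qquad\text{near }0
\end{equation}
for some $c>0$. The zeros of $\re\psi$ form a closed group, which is discrete by \eqref{low}. Thus $\re\psi>0$ almost everywhere.

Let $R_\lambda=1/(\lambda+\psi)$. Since $\re R_\lambda=(\lambda+\re\psi)|R_\lambda|^2$,
\begin{equation}\label{Rid}
2\lambda\int|R_\lambda|^2\ddp+\int2\re\psi\,|R_\lambda|^2\ddp=\kappa(\lambda).
\end{equation}
Let $\tau$ be an independent exponential time of rate $\lambda$. Then $u_\lambda(x)=EL^x_\tau$ is the $\lambda$-potential density, and $\int e^{ipx}u_\lambda(x)\,dx=R_\lambda(p)$. The function $u_\lambda(x)+u_\lambda(-x)$ has the nonnegative integrable transform $2\re R_\lambda$, so its essential supremum is $\kappa(\lambda)$. Therefore $\kappa$ is nonincreasing, and we can take
\begin{equation}\label{ubound}
u_\lambda\le\kappa(\lambda),\qquad\|u_\lambda\|_1=1/\lambda .
\end{equation}

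Because $R_1$ is the characteristic function of a density, $|\psi(p)|\to\infty$ as $|p|\to\infty$, and $\psi(p)\ne0$ for $p\ne0$. Hence, for each $\delta>0$,
\begin{equation}\label{high}
|R_\lambda(p)|\le C_\delta|R_1(p)|,\quad\re R_\lambda(p)\le C_\delta\re R_1(p),\qquad|p|\ge\delta,\ 0\le\lambda\le1 .
\end{equation}
By the Chung--Fuchs criterion \cite[Theorem I.17]{B}, $X$ is thus transient exactly when $\kappa(0):=\kappa(0+)$ is finite. We abbreviate $\kappa_t=\kappa(1/t)$.

\begin{lemma}\label{L5}
For $t>0$, integers $m\ge1$, and $s\ge1$,
\begin{gather}
ma(t)\le a(mt)\le m^2a(t),\qquad a(t)/e\le t\kappa_t\le5a(t),\label{acomp}\\
\kappa_{st}\le Cs^{3/4}\kappa_t,\label{growth}\\
E|\ell_t(p)|^2\le8et\re R_{1/t}(p),\label{ell}\\
E|V_{mt}-1|\le2\Big(1-\frac{ma(t)}{a(mt)}\Big)+\frac C{\sqrt m}.\label{conc}
\end{gather}
The function $a$ is regularly varying at infinity with index $1+\rho$ if and only if $\kappa_t$ is regularly varying with index $\rho$. When $\rho=0$, $a(t)\sim t\kappa_t$ and $V_t\to1$ in $L^1(P)$.
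\end{lemma}

\begin{proof}
The functions $\xi_j=L_{jt}-L_{(j-1)t}$ are nonnegative, and the variables $\|\xi_j\|_2^2$ are independent copies of $\alpha_t$. We have
\begin{equation}\label{blocks}
\sum_{j=1}^m\|\xi_j\|_2^2\le\alpha_{mt}\le\Big(\sum_{j=1}^m\|\xi_j\|_2\Big)^2,
\end{equation}
which gives the first half of \eqref{acomp}. A direct calculation gives $E|\ell_\tau(p)|^2=2\lambda^{-1}\re R_\lambda(p)$, so that
\begin{equation}\label{lap}
Ea(\tau)=\kappa(\lambda)/\lambda .
\end{equation}
For $\lambda=1/t$ we have $a(t)1_{\{\tau>t\}}\le a(\tau)\le(1+\tau/t)^2a(t)$, and the second half of \eqref{acomp} follows.

The function $v(t)=E|\ell_t(p)|^2$ satisfies $v(t)\le2v(r)+2v(t-r)$. Averaging over $r\in[0,t]$ gives $v(t)\le4t^{-1}\int_0^tv\le4eEv(\tau)$, which is \eqref{ell}.

For \eqref{growth}, let $\mu(x)$ be the Lebesgue measure of the compact set $\{|\psi|\le x\}$. The $n$-fold sum of this set lies in $\{|\psi|\le n^2x\}$, so $\mu(n^2x)\ge n\mu(x)$ by the Brunn--Minkowski inequality. Also
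\[
\int(\lambda+|\psi|)^{-2}dp=2\int_0^\infty\frac{\mu(x)}{(\lambda+x)^3}\,dx,\qquad1\le(\lambda+|\psi|)^2|R_\lambda|^2\le2 .
\]
Hence $\|R_{\lambda/n^2}\|_2^2\le2n^3\|R_\lambda\|_2^2$. By the resolvent identity and \eqref{Rid},
\[
\kappa(\lambda/n^2)\le\kappa(\lambda)+\frac\lambda\pi\|R_\lambda\|_2\|R_{\lambda/n^2}\|_2\le(1+\sqrt2\,n^{3/2})\kappa(\lambda).
\]
As $\kappa$ is monotone, this proves \eqref{growth}.

The left-hand side of \eqref{blocks} has variance at most $Cma(t)^2\le Ca(mt)^2/m$, by \eqref{K2}. It differs from $\alpha_{mt}$ by a nonnegative variable with mean $a(mt)-ma(t)$. This gives \eqref{conc}.

The statements on regular variation follow from \eqref{lap} and Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}. When $\rho=0$, let $t\to\infty$ and then $m\to\infty$ in \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
By \eqref{K2} and \eqref{acomp}, $EV_t^n\le e\,5^n(2n)!$, so $E\exp(\sqrt{V_t}/3)\le C$. By \eqref{blocks} and \eqref{acomp}, $\sqrt{mV_t}$ is at most a sum of $m$ independent copies of $\sqrt{V_{t/m}}$. Thus $E\exp(\sqrt{mV_t}/3)\le C^m$ for every $m$.

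The Paley--Zygmund inequality gives $P(V_t\le1/2)\le1-c$, with $c>0$ independent of $t$. Using \eqref{blocks} and \eqref{acomp} again, $P(V_t\le1/(2m^2))\le(1-c)^m$.
\end{proof}

\section{Moments of the martingales}\label{S4}

We use Burkholder's inequality in the following form; see \cite{LLP,KS}. If $N$ is a square integrable martingale with values in a Hilbert space, $N_0=0$, and $\langle N\rangle$ is the compensator of $|N|^2$, then for $n\ge2$
\begin{equation}\label{burk}
\Big\|\sup_{s\le t}|N_s|\Big\|_{(n)}\le C_n\Big(\big\|\langle N\rangle_t^{1/2}\big\|_{(n)}+\Big\|\sup_{s\le t}|\Delta N_s|\Big\|_{(n)}\Big).
\end{equation}
By \emph{time reversal} we mean the fact that, for fixed $s$, the process $(X_s-X_{(s-r)-})_{r\le s}$ has the law of $(X_r)_{r\le s}$.

Let $e_p\in\cK$ be $D(e^{ip\,\cdot})(0)$. Then $|e_p|^2=2\re\psi(p)$. For $g\in\cG$ and $\lambda\ge0$ define $\phi_\lambda\in\cG$ by $\hat\phi_\lambda=R_\lambda\hat g$, so that $(\lambda-\cA)\phi_\lambda=g$. Set
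\[
\Phi_\lambda(x)=D\phi_\lambda(x)=\int R_\lambda\hat g\,e_p\,e^{ipx}\ddp,\qquad\gamma_\lambda(x)=|D\Phi_\lambda(x)|^2 .
\]
The function $\Phi_\lambda$ is bounded and vanishes at infinity. The Cauchy--Schwarz inequality with \eqref{Rid}, and Plancherel's theorem in $\cK\otimes\cK$, give
\begin{equation}\label{key}
\sup_x|\Phi_\lambda(x)|^2\le\kappa(\lambda)\|g\|_2^2,\qquad
\|\gamma_\lambda\|_1=\int|\hat g|^2|R_\lambda|^2(2\re\psi)^2\ddp\le4\|g\|_2^2 .
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
\int_0^sDg(x+X_r)\,dr=\Phi_\lambda(x)-\Phi_\lambda(x+X_s)+\lambda\int_0^s\Phi_\lambda(x+X_r)\,dr+N^x_s .
\end{equation}
Here $N^x$ is a $\cK$-valued martingale with jumps bounded by $2\sup|\Phi_\lambda|$, and $\langle N^x\rangle_s=\int_0^s\gamma_\lambda(x+X_r)\,dr$. It follows from \eqref{burk}, \eqref{key} and \eqref{K1} that
\begin{equation}\label{Nb}
\Big\|\sup_{s\le t}|N^x_s|\Big\|_{(n)}\le C_n\big(\|g\|_2\sqrt{\kappa_t}+\sup|\Phi_\lambda|\big).
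\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $g\in\cG$, and take $x=0$ and $\lambda=1/t$ in \eqref{key}--\eqref{Nb}. By time reversal,
\begin{equation}\label{Gb}
\big\||G^g_s|\big\|_{(n)}\le C_n\|g\|_2\sqrt{\kappa_t},\qquad s\le t .
\end{equation}
Therefore $\|\langle M^g\rangle_t\|_{(n)}\le C_n\|g\|_2^2a(t)$. Since $\Delta M^g_s=\Delta B^g_s$, H\"older's inequality gives
\begin{equation}\label{jump}
\sup_{s\le t}|\Delta M^g_s|\le2\sup_{s\le t}|B^g_s|\le2\min\big(\|g\|_2\sqrt{\alpha_t},\ \|g\|_{3/2}\|L_t\|_3\big).
\end{equation}
Now \eqref{burk} and Lemma \ref{L4} give \eqref{univ} for $g\in\cG$, and we extend by continuity.

For $g\in\cS$, time reversal and \eqref{K1} give $\|B^g_t\|_{(n)}\le C_n\|g\|_1\kappa_t$. This is $o(\sqrt{a(t)})$, because $\kappa_t=o(t)$ by \eqref{growth}. By \eqref{univ} the same conclusion holds for all $g\in L^2(\R)$.

To obtain \eqref{rep}, put
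\[
I_t(f)=\int_0^t\int_0^sf(X_s-X_r)\,dr\,ds .
\]
For $g\in\cG$, apply It\^o's formula to $s\mapsto g(X_s-X_r)$ on $[r,t]$ and integrate over $r$. The stochastic Fubini theorem applies because $Dg$ is bounded, and we get
\begin{equation}\label{tanaka}
I_t(-\cA g)=tg(0)+M^g_t-B^g_t .
\end{equation}
Suppose that $w$ has compact support in $\R\setminus\{0\}$ and $\hat g=w/\psi$. Then $-\cA g$ is the even function with transform $w$, so $2I_t(-\cA g)=\int w|\ell_t|^2\ddp$, and \eqref{tanaka} is \eqref{rep}. For general $w$, \eqref{low}, \eqref{Rid} and \eqref{high} show that $w/\psi\in L^2$ and $w\re(1/\psi)\in L^1$. Apply \eqref{rep} to $w1_{\{1/k<|p|<k\}}$ and let $k\to\infty$.
\end{proof}

\section{Proofs of Lemmas \ref{L2} and \ref{L3}}\label{S5}

Fix $g\in\cS$ and let $t\ge1$. We drop the superscript $g$, and allow constants to depend on $g$. We use \eqref{ito} with $\lambda=0$, and write $\Phi=\Phi_0$ and $\gamma=\gamma_0$.

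\subsection{Proof of Lemma \ref{L2} when $X$ is recurrent}

Here $\kappa_t\to\infty$, so $t=o(a(t))$. We first show that
\begin{equation}\label{If}
E\Big|I_t(f)-\frac{\alpha_t}2\int f\,dx\Big|=o(a(t)),\qquad f\in L^1(\R).
\end{equation}
By time reversal and \eqref{K1}, $E|I_t(f)|\le Ca(t)\|f\|_1$. So the real functions that satisfy \eqref{If} form a closed subspace of $L^1$.

Each $f\in\cS$ has integral zero and equals $-\cA\tilde g$ for some $\tilde g\in\cG$. By \eqref{tanaka} and \eqref{univ}, $E|I_t(f)|=O(t+\sqrt{a(t)})$, so $f$ satisfies \eqref{If}. The set $\cS$ is dense among the integrable functions with integral zero, because a bounded function that annihilates $\cS$ has spectrum in $\{0\}$ and is constant. It remains to check one function with integral one. Take an even Schwartz function $f$ with $\hat f=1$ near zero. Then $\alpha_t-2I_t(f)=\int(1-\hat f)|\ell_t|^2\ddp$, which is $O(t)$ in $L^1(P)$ by \eqref{ell} and \eqref{high}. This proves \eqref{If}.

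Next consider the real martingales $\Xi^x=|N^x|^2-\langle N^x\rangle$. By It\^o's formula, $\Xi^x$ is an integral against $W$ whose integrand has norm at most
\[
2\big(|N^x_{r-}|+\sup|\Phi|\big)\sqrt{\gamma(x+X_{r-})}.
\]
Let $\omega(z)=\int\sqrt{\gamma(x)\gamma(x+z)}\,dx$. Apply H\"older's inequality, \eqref{Nb}, and \eqref{K1} for the function $\sqrt{\gamma(x+\cdot)\gamma(x'+\cdot)}$, to get
\[
|E\,\Xi^x_s\Xi^{x'}_s|\le C\kappa_t^2\,\omega(x-x'),\qquad s\le t .
\]
Let $\rho_T$ be the law of $X_T$. It follows that $\|\int\Xi^x_s\,\rho_T(dx)\|_{(2)}\le C\epsilon_T\kappa_t$, where
\[
\epsilon_T^2=\iint\omega(x-x')\,\rho_T(dx)\rho_T(dx')=\int\big|\widehat{\sqrt\gamma}\big|^2e^{-2T\re\psi}\ddp .
\]
Since $\re\psi>0$ almost everywhere, $\epsilon_T\to0$ as $T\to\infty$.

Put
\[
Q_s(x)=\Big|\int_0^sDg(x+X_s-X_r)\,dr\Big|^2-\int_0^s\gamma(x+X_s-X_r)\,dr .
\]
The left-hand side of \eqref{ito} differs from $N^x_s$ by a bounded amount. So time reversal and \eqref{Nb} give
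\begin{equation}\label{Q}
E\Big|\int Q_s\,d\rho_T\Big|\le C\epsilon_T\kappa_t+C\sqrt{\kappa_t},\qquad s\le t ,
\end{equation}
with $C$ independent of $T$.

Fix $T$ and let $t\ge T$. The vector $G_{s+T}$ is within $CT$ of $\int_0^sDg(X_{s+T}-X_r)\,dr$. By \eqref{Gb} and the independence of increments, for $s\le t$,
\begin{equation}\label{cond}
E\Big|E\big(|G_{s+T}|^2\mid\cF_s\big)-\int_0^sP_T\gamma(X_s-X_r)\,dr-\int Q_s\,d\rho_T\Big|\le C_T\sqrt{\kappa_t}.
\end{equation}
The variables $|G_{s+T}|^2-E(|G_{s+T}|^2\mid\cF_s)$ have $L^2(P)$ norms at most $C\kappa_t$, and are orthogonal at times more than $T$ apart. Their integral over $[0,t]$ therefore has norm at most $C\sqrt{Tt}\,\kappa_t$. In addition, $\int_0^t|G_{s+T}|^2ds$ is within $CT\kappa_t$ of $\langle M\rangle_t$ in $L^1(P)$. Integrating \eqref{Q} and \eqref{cond} over $s$, we obtain
\[
E\big|\langle M\rangle_t-I_t(P_T\gamma)\big|\le C\epsilon_Tt\kappa_t+C_T\big(t\sqrt{\kappa_t}+\sqrt t\,\kappa_t\big).
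\]
Since $\int P_T\gamma\,dx=\|\gamma\|_1$, \eqref{If} now gives
\[
\limsup_{t\to\infty}\frac{E|\langle M\rangle_t-\frac12\|\gamma\|_1\alpha_t|}{a(t)}\le C\epsilon_T .
\]
Let $T\to\infty$. By \eqref{key}, $\frac12\|\gamma\|_1$ is the right-hand side of \eqref{sigrec}. That formula defines a continuous norm on $L^2(\R)$, so $\sigma(g_*)>0$.\qed

\subsection{Proof of Lemma \ref{L2} when $X$ is transient}

Now $X$ has a potential density $u_0\le\kappa(0)$, and $|X_s|\to\infty$. By \eqref{key} the martingale $N^0$ is bounded in $L^2(P)$. Hence, by \eqref{ito}, $J_s:=\int_0^sDg(X_r)\,dr$ converges in $L^2(P)$ to $J_\infty=\Phi(0)+N^0_\infty$. We have $E|J_\infty|^2=\kappa(0)\sigma^2(g)$, where
\begin{equation}\label{sigtr}
\sigma^2(g):=\frac1{\kappa(0)}\Big(|\Phi(0)|^2+\int u_0(x)\gamma(x)\,dx\Big).
\end{equation}
By \eqref{key}, the linear maps $g\mapsto\Phi(0)\in\cK$ and $g\mapsto D\Phi\in L^2(\R;\cK\otimes\cK)$ extend continuously to $L^2(\R)$. So \eqref{sigtr} defines a continuous seminorm.

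The process $G_{s,T}=\int_{s-T}^sDg(X_s-X_r)\,dr$, $s\ge T$, is bounded, stationary and $T$-dependent. Thus $t^{-1}\int_T^t|G_{s,T}|^2ds\to E|J_T|^2$ in $L^2(P)$. By time reversal $E|G_s-G_{s,T}|^2=E|J_s-J_T|^2$, which tends to zero as $T\to\infty$, uniformly in $s\ge T$. Therefore $\langle M\rangle_t/t\to\kappa(0)\sigma^2(g)$ in $L^1(P)$. By Lemma \ref{L5}, $\alpha_t/t\to\kappa(0)$ in $L^1(P)$. This gives the assertion about the bracket.

We still have to show that $\sigma(g_*)>0$. If $\nu=0$, then $X$ is Brownian motion with drift and $u_0>0$ everywhere. Since $\|\gamma\|_1>0$ for $g=g_*$, by \eqref{key}, we are done in this case.

Let $\nu\ne0$, and suppose that $\sigma(g_*)=0$. The support $S$ of the measure $u_0(x)\,dx$ is the closure of the union of the supports of the variables $X_t$. It is a closed additive semigroup that contains $0$ and the support of $\nu$. As the measure has no atoms, $0$ is not isolated in $S$. So $S$ contains $[0,\infty)$ or $(-\infty,0]$.

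The function $w_*/\psi^2$ is integrable. Away from zero this follows from \eqref{high}. Near zero its modulus is at most $C\re(1/\psi)$, by \eqref{low}, and $\int\re(1/\psi)\,dp\le\pi\kappa(0)$ by Fatou's lemma. Let $\phi$ be the continuous function, vanishing at infinity, with $\hat\phi=w_*/\psi^2$. It is the uniform limit of the functions $\phi_0$ that correspond to $\hat g_*1_{\{1/k<|p|<k\}}$. Thus, for $g=g_*$, the values of $D\Phi$ at nonzero $y,z$ are second differences of $\phi$. Since $\int u_0\gamma\,dx=0$, continuity gives
\[
\phi(x+y+z)-\phi(x+y)-\phi(x+z)+\phi(x)=0,\qquad x\in S,\quad y,z\in\operatorname{supp}\nu .
\]
Take $y=z\ne0$. For $x\in S$ the sequence $\phi(x+ny)$, $n\ge0$, is affine and tends to zero. Hence $\phi=0$ on $S$.

As $S$ is a semigroup, $t^{-2}(I-P_t)^2\phi$ also vanishes on $S$. The transform of this function is $w_*(1-e^{-t\psi})^2/(t\psi)^2$, which converges boundedly to $w_*$ as $t\to0$. So the distribution $2\delta_0-\delta_1-\delta_{-1}$ vanishes on the interior of $S$. This is impossible, since the interior contains $1$ or $-1$.\qed

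\subsection{Proof of Lemma \ref{L3}}

Let $m_s=M_s/\sqrt{a(t)}$, $s\le t$. Let $[m]$ be its quadratic variation, and put $\delta_t=\sup_{s\le t}|\Delta m_s|$. By \eqref{univ} and the inequalities of Doob and Burkholder--Davis--Gundy, the variables $\sup_s|m_s|$, $[m]_t$ and $\delta_t$ are bounded in every $L^n(P)$. By \eqref{jump} and \eqref{K3}, $E\delta_t^3\le C\sqrt{\kappa_t/t}\to0$, so $\delta_t\to0$ in every $L^n(P)$. Since
\[
E([m]_t-\langle m\rangle_t)^2=E\sum_{s\le t}(\Delta m_s)^4\le E\big(\delta_t^2[m]_t\big)\to0,
\]
Lemma \ref{L2} gives
\begin{equation}\label{qv}
[m]_t-\sigma^2(g)V_t\to0\qquad\text{in probability.}
\end{equation}

Define the Hermite polynomials by $e^{\theta x-\theta^2v/2}=\sum_n\theta^nh_n(x,v)/n!$. We claim that, for $n\ge1$ and $z\in\R$,
\begin{equation}\label{herm}
E\big[h_n(m_t,[m]_t)\,e^{izV_t}\big]\to0 .
\end{equation}
This implies the lemma. Indeed, let $(Z,V)$ be a subsequential limit in law of $(m_t,V_t)$. By \eqref{qv}, \eqref{herm} and uniform integrability, $E(h_n(Z,\sigma^2(g)V)\mid V)=0$ for all $n\ge1$. These equations determine the conditional moments of $Z$ recursively. They are the moments of the centered normal law with variance $\sigma^2(g)V$, which is therefore the conditional law of $Z$.

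To prove \eqref{herm}, note that $\partial_xh_n=nh_{n-1}$ and $\partial_vh_n=-\frac12\partial_x^2h_n$. In particular the polynomial
\[
h_n(x+y,v+y^2)-h_n(x,v)-nyh_{n-1}(x,v)
\]
is divisible by $y^3$. By It\^o's formula, $h_n(m_t,[m]_t)$ differs from
\[
\Upsilon_t:=n\int_0^th_{n-1}(m_{s-},[m]_{s-})\,dm_s
\]
by at most $\delta_t[m]_t$ times a polynomial in $\sup_s|m_s|$ and $[m]_t$. So it suffices to show that
\begin{equation}\label{ups}
E\big[\Upsilon_te^{izV_t}\big]\to0 .
\end{equation}
The variables $\Upsilon_t$ have mean zero and are bounded in $L^2(P)$. If $X$ is transient, then $V_t\to1$ and \eqref{ups} follows. We assume from now on that $\kappa_t\to\infty$.

\medskip\noindent\emph{Orthogonality to low frequencies.} Fix $K\ge1$. Let $\chi=\exp(i\int_0^tp(s)\,dX_s)$, where $p(\cdot)$ is a deterministic step function with $|\psi(p(s))|\le K/t$. We show that
\begin{equation}\label{char}
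E[\Upsilon_t\chi]\to0,\qquad\text{uniformly over such }\chi .
\end{equation}
The martingale
\[
\chi_s=E(\chi\mid\cF_s)=\exp\Big(i\int_0^sp(r)\,dX_r-\int_s^t\psi(p(r))\,dr\Big)
\]
is bounded by one and satisfies $d\chi_s=\chi_{s-}e_{p(s)}\cdot dW_s$. Here $|e_{p(s)}|^2\le2K/t$. With $\Psi_s=\chi_sh_{n-1}(m_s,[m]_s)$, the It\^o isometry gives
\begin{equation}\label{iso}
|E[\Upsilon_t\chi]|\le\frac{C}{t\sqrt{\kappa_t}}\int_0^t\big|E[\Psi_sG_s]\big|\,ds .
\end{equation}

Fix $T$. For $T\le s\le t$ we have $E|\chi_s-\chi_{s-T}|^2\le2KT/t$ and, by \eqref{Gb},
\[
E(m_s-m_{s-T})^2=E([m]_s-[m]_{s-T})\le CT/t .
\]
In view of the moment bounds, $\|\Psi_s-\Psi_{s-T}\|_{(2)}\to0$ uniformly in $s$. Furthermore, $E(G_s\mid\cF_{s-T})$ is within $CT$ of $G^{P_Tg}_{s-T}$, and $P_Tg\in\cG$. Replace $\Psi_s$ by $\Psi_{s-T}$, and use \eqref{Gb} for both $g$ and $P_Tg$. This gives
\[
\big|E[\Psi_sG_s]\big|\le\big(o(1)+C\|P_Tg\|_2\big)\sqrt{\kappa_t}+CT .
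\]
The interval $[0,T]$ contributes $O(T/t)$ to \eqref{iso}. So the limit superior of \eqref{iso} is at most $C\|P_Tg\|_2$, uniformly in $\chi$. Since $\|P_Tg\|_2^2=\int|\hat g|^2e^{-2T\re\psi}\ddp\to0$ as $T\to\infty$, we have \eqref{char}.

\medskip\noindent\emph{Reduction of $V_t$ to low frequencies.} Put
\[
V_{t,K}=\frac1{a(t)}\int_{\{|\psi|\le K/t\}}\int_0^t\int_0^te^{ip(X_s-X_r)}\,dr\,ds\ddp .
\]
On $\{|\psi|\le K/t\}$ we have $t\le(1+K)|R_{1/t}|$. By \eqref{Rid} and \eqref{acomp}, $V_{t,K}$ is thus an integral of the variables $e^{ip(X_s-X_r)}$ against a deterministic measure of mass at most $C(1+K)^2$. Since $\sqrt{|\psi|}$ is subadditive, a product of $j$ of these variables is of the form $\chi$, with $j^2K$ in place of $K$. Hence $E[\Upsilon_tV_{t,K}^j]\to0$ for each $j$. As $V_{t,K}$ is bounded, we can sum the exponential series to get
\begin{equation}\label{VK}
E\big[\Upsilon_te^{izV_{t,K}}\big]\to0 .
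\end{equation}

Finally, apply Lemma \ref{L1} with $w=1_{\{|\psi|>K/t\}}$. By \eqref{Rid},
\[
\int|w/\psi|^2\ddp\le4\int|R_{K/t}|^2\ddp\le\frac{2t\kappa_t}K\le\frac{10a(t)}K .
\]
So there are numbers $d_{t,K}$ with $\|V_t-V_{t,K}-d_{t,K}\|_{(2)}\le C/\sqrt K$, where $C$ is an absolute constant. The deterministic factor $e^{izd_{t,K}}$ does not affect \eqref{VK}. Letting $t\to\infty$ and then $K\to\infty$, we obtain \eqref{ups}.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Proof of (i)}

If $V_t\law V$, use \eqref{joint} and \eqref{meanvar}. Conversely, suppose that $H$ has a limit law. Every subsequential limit $\sigma\sqrt V\eta$ of $Z_t$ has mean zero and variance $\sigma^2>0$. By the convergence of types theorem all these limits have the same law. Its characteristic function $E\exp(-\theta^2\sigma^2V/2)$ determines the law of $V$, so $V_t$ converges in law.\qed

\subsection{Proof of (ii)}

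Sufficiency follows from (i) and Lemma \ref{L5}. Conversely, suppose that $\sqrt V\eta$ is normal. Its fourth moment shows that $EV^2=1=EV$, so $V=1$. Thus $\Var\alpha_t=o(a(t)^2)$. We must show that $a$ is regularly varying with index one. The idea is that late returns to the origin would make $\alpha_t$ fluctuate.

Let $f_\epsilon$ be an even continuous probability density supported in $[-\epsilon,\epsilon]$. Since $2I_t(f_\epsilon)=(f_\epsilon*L_t,L_t)$,
\[
a(t)=\lim_{\epsilon\to0}2\int_0^t(t-s)Ef_\epsilon(X_s)\,ds .
\]
So $a$ is convex, and $2Ef_\epsilon(X_s)\,ds$ converges vaguely on $(0,\infty)$ to the measure $a''(ds)$.

By convexity and \eqref{acomp}, every sequence $t\to\infty$ has a subsequence along which $a(t\,\cdot)/a(t)$ converges locally uniformly on $[0,\infty)$. The limit $\bar a$ is convex, with $\bar a(0)=0$ and $\bar a(1)=1$. By \eqref{growth},
\begin{equation}\label{abar}
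\bar a(s)\le Cs^{7/4},\qquad s\ge1 .
\end{equation}
It suffices to show that $\bar a''=0$ on $(0,\infty)$. Suppose instead that $s_0>0$ lies in the support of $\bar a''$.

Put $b=s_0t$ and $\bar L_r(x)=EL^x_r$, and define
\[
A_r=\int_0^r\bar L_b(-X_v)\,dv,\qquad\Theta(x,r)=\bar L_b*\bar L_r(-x).
\]
The function $\Theta$ is jointly continuous, because $r\mapsto\bar L_r$ is continuous in $L^2(\R)$. By time reversal on $[0,b]$, $A_r$ has the law of the conditional expectation of
\[
(L_b,L_{b+r}-L_b)=\tfrac12\big(\alpha_{b+r}-\alpha_b-\|L_{b+r}-L_b\|_2^2\big)
\]
given the increments of $X$ after time $b$. Consequently
\[
2\Theta(0,r)=2EA_r=a(b+r)-a(b)-a(r),
\]
and $\Var A_{rt}=o(a(t)^2)$ for each fixed $r$.

Fix $r_2>r_1>s_0$ and a continuous function $\zeta$ with compact support in $(0,r_1)$. By \eqref{K1}, the variable $\int\zeta(s/t)f_\epsilon(X_s)\,ds$ has $L^2(P)$ norm at most $Ca(t)/t$. Its covariance with $A_{r_2t}-A_{r_1t}$ is therefore $o(a(t)^2/t)$, uniformly in $\epsilon$. For $s<r_1t$,
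\[
E(A_{r_2t}-A_{r_1t}\mid\cF_s)=\Theta(X_s,r_2t-s)-\Theta(X_s,r_1t-s).
\]
So, as $\epsilon\to0$, the covariance tends to
\[
\frac12\int\zeta(s/t)\big[\Theta(0,r_2t-s)-\Theta(0,r_1t-s)-\Theta(0,r_2t)+\Theta(0,r_1t)\big]\,a''(ds).
\]
Divide by $a(t)^2/t$ and pass to the limit along the subsequence. With $c(r)=\bar a(r+s_0)-\bar a(r)$, we get
\[
\int\zeta(s)\big[c(r_2-s)-c(r_1-s)-c(r_2)+c(r_1)\big]\,\bar a''(ds)=0 .
\]
Since $\zeta$ is arbitrary, the continuous function in brackets vanishes at $s_0$. This says that $\bar a(r+s_0)-2\bar a(r)+\bar a(r-s_0)$ is constant for $r>s_0$. By continuity the constant is $\bar a(2s_0)-2\bar a(s_0)$, which is positive because $s_0$ is in the support of $\bar a''$. Hence $\bar a(ns_0)$ grows quadratically in $n$, contrary to \eqref{abar}.\qed

\subsection{Proof of (iii)}

We use the following standard consequences of the hypothesis: $X_{t\,\cdot}/b(t)\law Y$ in the Skorokhod topology, $t\psi(p/b(t))$ converges to the exponent of $Y$, $|\psi|$ is regularly varying at zero with index $\beta$, and $b$ is regularly varying with index $1/\beta$. By \eqref{planch},
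\[
\frac{b(t)\alpha_t}{t^2}=\int\Big|\int_0^1e^{ipX_{ts}/b(t)}\,ds\Big|^2\ddp .
\]
The integral over $|p|\le K$ is a bounded continuous functional of the path. It converges in law, together with its mean, to the same functional of $Y$.

Fix $1<\beta'<\beta$, and let $\delta$ be small. By \eqref{ell}, \eqref{high} and Potter's bounds \cite[Theorem 1.5.6]{BGT}, the integral over $|p|>K\ge1$ has mean at most
\[
C\int_{K<|p|<\delta b(t)}\frac{dp}{t|\psi(p/b(t))|}+C_\delta\frac{b(t)}t\le CK^{1-\beta'}+o(1).
\]
Hence $b(t)\alpha_t/t^2\law\alpha_1^Y$ and $a(t)\sim t^2E\alpha_1^Y/b(t)$. In particular $a$ has index $2-1/\beta>1$, so $X$ is recurrent and $\kappa$ is not slowly varying. Now apply (i) and (ii).\qed

\subsection{Proof of (iv)}

By (i) and (ii) we can assume that $V_t\law V$, with $V$ not constant. We compare exponential moments of $\sqrt{\alpha_t}$ on different time scales. Let
\[
F_t(\theta)=\log Ee^{\theta\sqrt{V_t}},\qquad F(\theta)=\log Ee^{\theta\sqrt V},\qquad\theta\ge0 .
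\]
By Lemma \ref{L4}, $F$ is finite and continuous and $F_t\to F$ pointwise. Also $F(\theta)\ge\theta E\sqrt V$. As in the large deviation theory of intersection local times \cite{Ch}, the triangle inequality makes $\log Ee^{\vartheta\sqrt{\alpha_t}}$ subadditive in $t$. So we can define the nonnegative nondecreasing function
\begin{equation}\label{Lam}
\Lambda(\vartheta)=\lim_{t\to\infty}\frac1t\log Ee^{\vartheta\sqrt{\alpha_t}}=\inf_{t>0}\frac1t\log Ee^{\vartheta\sqrt{\alpha_t}},\qquad\vartheta\ge0 .
\end{equation}

\begin{lemma}\label{L6}
Let $q>1$ and $\lambda>\Lambda(q\vartheta)$. If $f\ge0$ and $\|f\|_2\le\vartheta$, then for all $s>0$
\[
\log Ee^{(f,L_s)}\le\lambda s+C_q\big(1+\vartheta^2a(1/\lambda)\big),
\]
where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
By monotone convergence we can assume that $f$ is bounded. Let $Uv(x)=\int u_\lambda(y-x)v(y)\,dy$ and $U_fv=U(fv)$. Consider the operator $\Gamma v=\sqrt f\,U(\sqrt f\,v)$ on $L^2(\R)$. Put $h=\vartheta\sqrt{\kappa(\lambda)/\lambda}$, so that $h^2\le5\vartheta^2a(1/\lambda)$. By \eqref{ubound}, $\|u_\lambda\|_2^2\le\kappa(\lambda)/\lambda$. Hence $\sup Uf\le h$, and the Hilbert--Schmidt norm satisfies $\|\Gamma\|_{HS}\le h$.

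By \eqref{kac} and the choice of $\lambda$,
\[
\sum_{n\ge0}q^nU_f^n1(x)=E\exp\Big(q\int_0^\tau f(x+X_r)\,dr\Big)\le Ee^{q\vartheta\sqrt{\alpha_\tau}}<\infty .
\]
Since $\Gamma^{n+1}1=\sqrt f\,U_f^nU\sqrt f$, we have $\|\Gamma^n1\|_\infty=O(q^{-n})$. The same holds for the adjoint of $\Gamma$, which is the corresponding operator for $-X$. By Schur's test the spectral radius of $\Gamma$ is at most $1/q$.

Let $\mu_j$ be the eigenvalues of $\Gamma$, counted with multiplicity. For a Hilbert--Schmidt operator with $I-\Gamma$ invertible, the inequalities of Schur and Carleman \cite[Section XI.6]{DS} state that
\[
\sum_j|\mu_j|^2\le\|\Gamma\|_{HS}^2,\qquad
\|(I-\Gamma)^{-1}\|\prod_j|(1-\mu_j)e^{\mu_j}|\le e^{(1+\|\Gamma\|_{HS}^2)/2}.
\]
For $|\mu|\le1/q$ we have $|(1-\mu)e^\mu|\ge e^{-C_q|\mu|^2}$. Thus $\|(I-\Gamma)^{-1}\|\le e^{C_q(1+h^2)}$.

Using \eqref{kac} once more,
\[
Ee^{(f,L_\tau)}=1+Uf(0)+\big(\sqrt f\,u_\lambda,\ (I-\Gamma)^{-1}(\sqrt f\,Uf)\big).
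\]
Here $\|\sqrt f\,u_\lambda\|_2^2\le\kappa(\lambda)h$ and $\|\sqrt f\,Uf\|_2^2\le h\vartheta^2/\lambda$. So the right-hand side is at most $1+h+h^2e^{C_q(1+h^2)}$. The left-hand side is at least $e^{-\lambda s}Ee^{(f,L_s)}$.
\end{proof}

\begin{lemma}\label{L7}
Let $q>1$. For all sufficiently large $\theta$,
\[
\limsup_{t\to\infty}\,t\Lambda\Big(\frac\theta{\sqrt{a(t)}}\Big)\le F(\theta)<\liminf_{t\to\infty}\,t\Lambda\Big(\frac{q^2\theta}{\sqrt{a(t)}}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Lam}. Since $E|V-1|>0$, \eqref{conc} provides $m\ge2$ and $\delta>0$ such that $a(mt)\ge m^{1+\delta}a(t)$ for all large $t$. By iteration and monotonicity,
\begin{equation}\label{super}
\limsup_{t\to\infty}\frac{a(t/s)}{a(t)}\le Cs^{-1-\delta},\qquad s\ge1 .
\end{equation}
Let $q'=q/(q-1)$, and fix an integer $n$ such that, for all large $t$,
\begin{equation}\label{choice}
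4q'\sqrt{n\,a(t/n)/a(t)}\le1/2 .
\end{equation}

We bound $\sqrt{\alpha_t}$ by a sum of linear functionals, each chosen from the past. (Pathwise inequalities of this type are familiar as regret bounds; compare \cite{RS}.) Write $l_j=L_{jt/n}$, $\xi_j=l_j-l_{j-1}$ and $\Sigma_j=\sum_{i\le j}\|\xi_i\|_2^2$. Let $f_j=l_j/\|l_j\|_2$, with $f_0=0$. Since $\|l_j\|_2$ is at least as large as $\|l_{j-1}\|_2$ and $\sqrt{\Sigma_j}$,
\[
\|l_j\|_2-\|l_{j-1}\|_2=\frac{2(l_{j-1},\xi_j)+\|\xi_j\|_2^2}{\|l_j\|_2+\|l_{j-1}\|_2}
\le(f_{j-1},\xi_j)+2\big(\sqrt{\Sigma_j}-\sqrt{\Sigma_{j-1}}\big).
\]
Choose a finite set $\mathcal N$ of unit vectors in $[0,\infty)^n$ such that every unit vector in $[0,\infty)^n$ has inner product at least $1/2$ with one of them. Summing over $j$ gives
\begin{equation}\label{regret}
\sqrt{\alpha_t}\le\sum_{j=1}^n(f_{j-1},\xi_j)+4\max_{c\in\mathcal N}\sum_{j=1}^nc_j\|\xi_j\|_2=:T_1+T_2 .
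\end{equation}

Suppose that the second inequality of the lemma fails at some $\theta$ with $F(\theta)\ge1$. Put
\[
\vartheta=\frac\theta{\sqrt{a(t)}},\qquad\lambda=\Big(1+\frac1{4q'}\Big)\frac{F(\theta)}t .
\]
Then $\lambda>\Lambda(q^2\vartheta)$ along a sequence $t\to\infty$. Condition successively at the times $jt/n$, and apply Lemma \ref{L6} to translates of $q\vartheta f_j$. This gives
\[
\log Ee^{q\vartheta T_1}\le\lambda t+nC_q\big(1+q^2\theta^2a(1/\lambda)/a(t)\big).
\]
For $c\in\mathcal N$, the numbers $4q'c_j\sqrt{a(t/n)/a(t)}$ have sum at most $1/2$, by \eqref{choice}. The $\|\xi_j\|_2$ are independent, and $F_{t/n}$ is convex and vanishes at zero. Therefore
\[
\log Ee^{q'\vartheta T_2}\le\log|\mathcal N|+\tfrac12F_{t/n}(\theta).
\]
Apply H\"older's inequality to \eqref{regret}, let $t\to\infty$ along the sequence, and use \eqref{super}. We obtain
\[
F(\theta)\le\Big(\frac1q+\frac3{4q'}\Big)F(\theta)+C\big(1+\theta^2F(\theta)^{-1-\delta}\big),
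\]
with $C$ independent of $\theta$. The coefficient of $F(\theta)$ on the right is less than one, and $F(\theta)\ge\theta E\sqrt V$. So this is impossible for large $\theta$.
\end{proof}

To finish the proof of (iv), fix $s>0$ and $q>1$. Choose $\theta_1,\theta_2$, large enough for Lemma \ref{L7}, with $F(\theta_2)=sF(\theta_1)$. Applying the lemma at the times $t$ and $st$, we find that for all large $t$
\[
\Lambda\Big(\frac{\theta_2}{\sqrt{a(st)}}\Big)<\Lambda\Big(\frac{q^2\theta_1}{\sqrt{a(t)}}\Big),\qquad
\Lambda\Big(\frac{\theta_1}{\sqrt{a(t)}}\Big)<\Lambda\Big(\frac{q^2\theta_2}{\sqrt{a(st)}}\Big).
\]
Since $\Lambda$ is nondecreasing, $\sqrt{a(st)/a(t)}$ eventually lies between $q^{-2}\theta_2/\theta_1$ and $q^2\theta_2/\theta_1$. The ratio of its upper and lower limits is thus at most $q^4$, and $q>1$ is arbitrary. So $a(st)/a(t)$ has a finite positive limit for every $s$. Hence $a$ is regularly varying, and by Lemma \ref{L5} so is $\kappa$.\qed

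\subsection{Proof of (v)}

We use the following theorem of Kesten \cite{K}. Let $S_k$ be a symmetric random walk on $\R$, and let $I$ be a bounded interval. If $\sum_{k\le n}P(S_k\in I)$ is regularly varying with index in $(0,1/2]$, then $S_1$ is in the domain of attraction of a symmetric stable law.

Let $X$ be symmetric, and let $\kappa_t$ be regularly varying with index $\rho$. By \eqref{low} and \eqref{high}, $\kappa_t=O(\sqrt t)$, so $0\le\rho\le1/2$. If $\rho=0$, part (ii) gives a normal limit law.

Let $\rho>0$. Take the random walk whose steps have density $u_1$, and $I=[-1,1]$. The difference
\[
\tfrac12\kappa(\lambda)-u_\lambda(x)=\int(1-\cos px)R_\lambda\ddp
\]
is bounded for $x\in I$ and $0<\lambda\le1$. Therefore, as $z\uparrow1$,
\[
\sum_{k\ge1}z^kP(S_k\in I)=z\int_Iu_{1-z}(x)\,dx\sim\kappa(1-z).
\]
By Karamata's Tauberian theorem, Kesten's hypothesis holds. The characteristic function of $S_1$ is $R_1$, so $1-R_1\sim\psi$ is regularly varying at zero with some index $\beta\le2$. If $\beta\le1$, then \eqref{kappa} gives $\kappa_t=O(t^\epsilon)$ for every $\epsilon>0$, contrary to $\rho>0$. Thus $1<\beta\le2$.

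Whenever $\psi$ has such an index, (iii) applies with $b(t)=1/\psi^{-1}(1/t)$ and gives a non-normal limit law. Conversely, a non-normal limit law implies, by (iv) and (ii), that $\kappa_t$ is regularly varying with $\rho>0$. This proves both assertions.\qed

\begin{remark}\label{rem}
Let $X$ be symmetric, with $\psi$ regularly varying at zero with index $0\le\beta\le1$. If $\beta<1$, then $\kappa(0)<\infty$. If $\beta=1$, Karamata's theorems on integrals \cite[Section 1.5.6]{BGT} give
\[
\lambda|\kappa'(\lambda)|=\frac\lambda\pi\int\frac{dp}{(\lambda+\psi)^2}=O\Big(\frac{\psi^{-1}(\lambda)}\lambda\Big)=o(\kappa(\lambda)).
\]
In both cases $\kappa$ is slowly varying. So parts (ii) and (iii) of Theorem \ref{T2} give the limit law for every index $0\le\beta\le2$.
\end{remark}

\section{Appendix: Bounds from Kac's formula}

For Borel $\varphi\ge0$ and $x_0=0$, the Markov property gives Kac's formula
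\begin{equation}\label{kac}
E\int_{0<s_1<\dots<s_n<\tau}\varphi(X_{s_1},\dots,X_{s_n})\,ds=\int\varphi(x)\prod_{j=1}^nu_\lambda(x_j-x_{j-1})\,dx .
\end{equation}

\begin{lemma}
For $t>0$, $n\ge1$, $x\in\R$ and $f\in L^1(\R)$,
\begin{align}
E\Big(\int_0^t|f(x+X_s)|\,ds\Big)^n&\le e\,n!\,(\kappa_t\|f\|_1)^n,\label{K1}\\
E\alpha_t^n&\le e\,(2n)!\,(t\kappa_t)^n,\label{K2}\\
E\|L_t\|_3^3&\le6e\,t\kappa_t^2 .\label{K3}
\end{align}
\end{lemma}

\begin{proof}
Take $\lambda=1/t$. The three variables increase with $t$, and $P(\tau>t)=1/e$. So it suffices to prove the bounds at time $\tau$, without the factor $e$. Then \eqref{K1} is immediate from \eqref{kac} and \eqref{ubound}.

Let $f_\epsilon$ be an approximate identity of even probability densities. By \eqref{kac}, $E(f_\epsilon*L_\tau,L_\tau)^n$ is a sum of $(2n)!$ integrals of the form
\[
\int\prod_{j=1}^{2n}u_\lambda(x_j-x_{j-1})\prod_{\{i,k\}}f_\epsilon(x_k-x_i)\,dx,
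\]
where the second product runs over a pairing of $\{1,\dots,2n\}$. If $j$ is the larger member of its pair, bound $u_\lambda(x_j-x_{j-1})$ by $\kappa_t$. Then integrate in the order $x_{2n},\dots,x_1$. Each larger member contributes $\kappa_t$, and each smaller member contributes $\|u_\lambda\|_1=t$. Fatou's lemma gives \eqref{K2}.

For \eqref{K3} use $\varphi(x)=\int\prod_{j=1}^3f_\epsilon(z-x_j)\,dz$, and bound the last two potential densities by $\kappa_t$. Since $\iint\varphi\,dx_2\,dx_3=1$, we get $E\|f_\epsilon*L_\tau\|_3^3\le6t\kappa_t^2$. Apply Fatou's lemma again.
\end{proof}

\end{document}
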